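# Conformal Killing forms on Ricci-flat manifolds, and their classification in holonomy G₂ and Spin(7)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every conformal Killing form on a compact Einstein manifold of non-positive scalar curvature is parallel. In particular, this settles the degrees left open by Semmelmann for compact manifolds with holonomy G₂ or Spin(7). For these two holonomy groups we then classify the conformal Killing forms of all degrees 2 ≤ p ≤ n−2, without assuming compactness or completeness. The classification contains an exceptional type of 2-form, which occurs on complete manifolds of both holonomies.

## 1. Introduction

All manifolds are connected and Riemannian. A $p$-form $u$ on $(M^n,g)$, with $1\le p\le n-1$, is a *conformal Killing form* (or twistor form) if

$$\nabla_Xu=X\lrcorner\, a+X\wedge b,\qquad a=\frac{du}{p+1},\quad b=-\frac{\delta u}{n-p+1}.\tag{1}$$

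It is *Killing* if $b=0$ and *$*$-Killing* if $a=0$. The Hodge star preserves the class of conformal Killing forms and exchanges the roles of $a$ and $b$.

### Known results

Semmelmann [S2] proved that on a compact manifold with holonomy $G_2$ or $\mathrm{Spin}(7)$ all Killing and $*$-Killing forms are parallel. He proved the same for conformal Killing $p$-forms with $p\ne3,4$ for $G_2$, and $p\neq3,4,5$ for $\mathrm{Spin}(7)$. A final remark in [S2] deals with $p=4$ for $\mathrm{Spin}(7)$, using his work with Weingart [SW]. To my knowledge, degrees $3$ and $n-3$ have remained open.

Conformal Killing forms on compact Kähler manifolds were classified by Moroianu–Semmelmann and Nagy–Semmelmann [MS1, NS]. In degree 2 there are classifications for compact quaternion-Kähler manifolds [DP] and for simply connected compact symmetric spaces [MS2]. Without a holonomy assumption, the vanishing theorems known to me for $2\le p\le n-2$ require a sign condition on the Weitzenböck curvature term, such as a non-positive curvature operator (see [ST]). No non-flat Ricci-flat metric has a non-positive curvature operator.

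### New results

The first theorem removes both the holonomy assumption and the restriction on the degree.

**Theorem A.** *On a compact Einstein manifold with $\mathrm{scal}\le0$, every conformal Killing form is parallel. More generally, this holds on every compact manifold whose Ricci tensor is non-positive and satisfies the Codazzi equation.*

The second theorem is local. Write $\Delta=\nabla^*\nabla+q$ for the Weitzenböck formula on forms. An *Euler field* is a vector field $\xi$ with $\nabla\xi=\mathrm{id}$. Where $\xi\neq0$, the metric is locally a cone. A complete manifold with an Euler field is Euclidean [Ts].

**Theorem B.** *Let $M$ be Ricci-flat with irreducible holonomy and $n\ge5$. Let $u$ be a non-parallel conformal Killing $p$-form, $2\le p\le n-2$, with $qu=0$. Then $M$ has an Euler field $\xi$, and there are parallel forms $u_0,a_0,b_0,c$ such that*

$$u=u_0+\xi\lrcorner\, a_0+\xi\wedge b_0+\tfrac12|\xi|^2c-\xi\wedge(\xi\lrcorner\, c).\tag{2}$$

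The third theorem removes compactness from [S2]. Let $\varphi$ be the parallel 3-form for $G_2$, let $\Phi$ be the parallel 4-form for $\mathrm{Spin}(7)$, and let $\mathfrak g\subset\Lambda^2$ be the bundle of holonomy algebras. By Hodge duality it suffices to treat $p\le n/2$.

**Theorem C.** *Let $M^n$ have holonomy $G_2$ ($n=7$) or $\mathrm{Spin}(7)$ ($n=8$); it need not be complete. A non-parallel $p$-form $u$ with $2\le p\le n/2$ is conformal Killing if and only if one of the following holds.*

*(i) $M$ has an Euler field $\xi$ and, modulo parallel forms, $u$ is a constant linear combination of the forms in this table:*

| | $p=2$ | $p=3$ | $p=4$ |
|---|---|---|---|
| $G_2$ | $\xi\lrcorner\varphi$ | $\xi\lrcorner{*\varphi}$ and $\frac12\langle\xi,\xi\rangle\varphi-\xi\wedge(\xi\lrcorner\varphi)$ | |
| $\mathrm{Spin}(7)$ | none | $\xi\lrcorner\Phi$ | $\frac12\langle\xi,\xi\rangle\Phi-\xi\wedge(\xi\lrcorner\Phi)$ |

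*(ii) $p=2$, $u$ is a section of $\mathfrak g$, and $\nabla_Xu=\mathrm{pr}_{\mathfrak g}(X\wedge\eta)$ for a non-zero Killing field $\eta$. In this case $u$ is neither closed nor coclosed.*

**Corollary.** *On a complete manifold with holonomy $G_2$ or $\mathrm{Spin}(7)$, all conformal Killing forms of degree $3\le p\le n-3$ are parallel. So are all Killing and $*$-Killing forms of degree $2\le p\le n-2$.*

The range $3\le p\le n-3$ is sharp.

**Theorem D.** *Forms of type (ii) exist on the complete $G_2$ metric of Brandhuber–Gomis–Gubser–Gukov on $S^3\times\mathbb R^4$, and on the complete $\mathrm{Spin}(7)$ metric $\mathbb A_8$ of Cvetič–Gibbons–Lü–Pope on $\mathbb R^8$.*

## 2. Proof of Theorem A

We identify vectors with 1-forms, and a 2-form $\omega$ with the endomorphism $X\mapsto X\lrcorner\omega$. Its action on tensors is written $\omega_*$. On forms,
$$(X\wedge Y)_*u=Y\wedge(X\lrcorner u)-X\wedge(Y\lrcorner u).$$
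We put $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\langle R_{X,Y}Z,W\rangle$. For an orthonormal frame $(e_i)$, let $\varepsilon_i=e_i\wedge$ and $\iota_i=e_i\lrcorner$. Then

$$q=\sum\varepsilon_j\iota_iR_{e_i,e_j}=q_1+q_2,\qquad q_1=\sum \mathrm{Ric}_{ij}\,\varepsilon_i\iota_j,\qquad q_2=-\tfrac12\sum R_{ijkl}\,\varepsilon_i\varepsilon_j\iota_k\iota_l .$$

Equation (1) gives $\Delta u=(p+1)\delta a-(n-p+1)db$ and

$$\nabla^*\nabla u=\delta a-db,\qquad qu=p\,\delta a-(n-p)\,db.\tag{3}$$

**Proposition 1.** *If $\mathrm{Ric}$ is a Codazzi tensor and $u$ satisfies (1), then*

$$p\,\Delta a=d(qu)=(p-1)\,qa+q_1a.\tag{4}$$

*Consequently $\Delta a+(p-1)\nabla^*\nabla a=q_1a$.*

*Proof.* The first equality follows from (3) and $da=0$.

The Codazzi equation gives $\sum_s\varepsilon_s(\nabla_sq_1)=0$, and the second Bianchi identity gives $\sum_s\varepsilon_s(\nabla_sq_2)=0$. Hence
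$$d(qu)=\sum_s\varepsilon_s\,q\,\nabla_su=\sum_s\varepsilon_sq\,\iota_sa+\sum_s\varepsilon_sq\,\varepsilon_sb .$$
The operator $\sum\varepsilon_sq\varepsilon_s=\sum\varepsilon_s[q,\varepsilon_s]$ is a combination of $\sum \mathrm{Ric}_{ij}\varepsilon_j\varepsilon_i$ and $\sum R_{ijkl}\varepsilon_l\varepsilon_i\varepsilon_j\iota_k$. It vanishes by the symmetry of $\mathrm{Ric}$ and the first Bianchi identity.

The operator $\sum\varepsilon_s\iota_s$ is multiplication by the degree. So on $(p+1)$-forms we have $\sum\varepsilon_sq_1\iota_s=p\,q_1$ and $\sum\varepsilon_sq_2\iota_s=(p-1)q_2$. This proves (4). The last claim follows on substituting $q=\Delta-\nabla^*\nabla$. ∎

*Proof of Theorem A.* Passing to a double cover, we may assume that $M$ is oriented. Proposition 1 gives
$$\|\delta a\|_{L^2}^2+(p-1)\|\nabla a\|_{L^2}^2=\int_M\langle q_1a,a\rangle\le0 .$$
Thus $\delta du=0$, and so $du=0$. The same argument applied to $*u$ gives $\delta u=0$. By (1), $u$ is parallel. ∎

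*Remark.* The Codazzi condition cannot be dropped. Let $M_1,M_2$ be compact oriented hyperbolic manifolds with $\dim M_2=p$. Let $f$ be a non-constant function on $M_1$ that is $C^2$-close to $1$. Then $g_1+f^2g_2$ has $\mathrm{Ric}<0$. By conformal invariance of (1), $f^{p+1}\mathrm{vol}_{M_2}$ is a non-parallel conformal Killing form.

## 3. Proof of Theorem B

We first recall the standard integrability conditions (cf. [S1]). Differentiating (1) gives

$$R_{X,Y}u=Y\lrcorner\nabla_Xa-X\lrcorner\nabla_Ya+Y\wedge\nabla_Xb-X\wedge\nabla_Yb.\tag{5}$$

Put $m=n-p$, $\rho^+_X=\sum\varepsilon_iR_{X,e_i}u$ and $\rho^-_X=\sum\iota_iR_{X,e_i}u$. Set $Y=e_i$ in (5), apply $\varepsilon_i$ or $\iota_i$, and sum. This yields

$$p\,\nabla_Xa=\rho_X^+-X\wedge db,\qquad m\,\nabla_Xb=\rho^-_X+X\lrcorner\,\delta a.\tag{6}$$

Now assume the hypotheses of Theorem B.

**Step 1: the curvature annihilates $u$.** Since $p\ge2$, equation (4) gives $\Delta a=qa=0$. Applied to $*u$, it gives $\Delta b=qb=0$. Put $\Box=-\nabla^*\nabla$. Then $\Box a=\Box b=0$, so $\Box(\nabla u)=0$ by (1). By (3), the form $w=\nabla^*\nabla u$ satisfies $\Delta w=0$.

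On a Ricci-flat manifold $R$ is divergence-free, so the Ricci identity gives
$$(\Box\nabla u)(e_j)=\nabla_j\Box u+2\sum_iR_{e_i,e_j}\nabla_iu.$$
The left side vanishes. Taking the divergence, we obtain
$$\sum_{i,j}R_{e_i,e_j}R_{e_i,e_j}u=\Box\Box u=\nabla^*\nabla w=-qw .$$
Pairing pointwise with $u$ gives $\sum|R_{e_i,e_j}u|^2=\langle w,qu\rangle=0$.

**Step 2: prolongation.** The class of forms (2) is preserved by $*$, and $n\ge5$, so we may assume $p\ge3$. (Only a local orientation is needed, since $\xi$ is unique by irreducibility.) Put $c=-db/p$. By (6) we have $\nabla_Xa=X\wedge c$. Hence $\delta a=-mc$ and $\nabla_Xb=-X\lrcorner c$.

Thus $b$ is a Killing form of degree $p-1\geq2$ with $qb=0$. Applying Step 1 and the first formula of (6) to $b$ gives $\nabla c=0$.

**Step 3: the Euler field.** If $c\ne0$, define $\xi$ by
$$|c|^2\langle\xi,Y\rangle=\langle a,Y\wedge c\rangle-\langle b,Y\lrcorner c\rangle.$$
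Then $\nabla\xi=\mathrm{id}$.

If $c=0$, then $\nabla u$ is parallel and non-zero. The Hessian of $\frac12|u|^2$ is the parallel tensor $\langle\nabla_Xu,\nabla_Yu\rangle$. By irreducibility it is a positive multiple of $g$, and again we get an Euler field.

In both cases $a_0=a-\xi\wedge c$ and $b_0=b+\xi\lrcorner c$ are parallel. The right side of (2) then has the same covariant derivative as $u$. ∎

The same differentiation shows that every form (2) is conformal Killing.

## 4. Exceptional holonomy

Let $G$ be $G_2$ or $\mathrm{Spin}(7)$, and let $M$ have holonomy $G$. Then $M$ is Ricci-flat. To prove Theorem C we show that $qu=0$ outside case (ii).

The metric is real-analytic [DK]. Conformal Killing forms correspond to the parallel sections of a natural connection [S1], so they are analytic too. By analyticity, every connected open subset of $M$ has holonomy $G$. In arguments by contradiction we may therefore shrink $M$. We do so without comment, so that all ranks and eigenvalue multiplicities that occur are constant.

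We use the following standard algebra (see [B, H, Sa]). Let $\sigma$ be the parallel unit spinor, and write $T=TM$.

**(F1)** We have $\Lambda^2=\mathfrak g\oplus\mathfrak m$, where $\mathfrak g=\{\omega:\omega\cdot\sigma=0\}$. The curvature is a symmetric endomorphism of $\Lambda^2$ with image in $\mathfrak g$, so it vanishes on $\mathfrak m$. A non-zero real decomposable 2-form acts invertibly on spinors, so it does not lie in $\mathfrak g$. For $n=7$ the spinor bundle is $\mathbb R\sigma\oplus T\cdot\sigma$, and 3-forms act faithfully on it.

The remaining facts concern $n=8$.

**(F2)** We have $S^+=\mathbb R\sigma\oplus E$ with $E$ of rank 7, and $X\mapsto X\cdot\sigma$ identifies $T$ with $S^-$. Clifford multiplication gives
$$\Lambda^2\cong\mathfrak{so}(S^\pm),\quad \mathfrak g\cong\mathfrak{so}(E),\quad \Lambda^1\oplus\Lambda^3\cong\mathrm{Hom}(S^-,S^+),\quad\Lambda^4_\pm\cong \mathrm{Sym}^2_0S^\pm.$$
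The elements of rank two in $\mathfrak{so}(S^+)$ are multiples of orthogonal complex structures on $T$.

**(F3)** In particular, for a unit vector $k\in E$, the plane spanned by $\sigma$ and $k$ determines a complex structure $\pm J$. Its Kähler form lies in $\mathfrak m$. The 2-forms preserving this plane form $\mathfrak u(4)$, and those annihilating it form $\mathfrak{su}(4)$. Orthogonal unit vectors of $E$ give anticommuting complex structures.

**(F4)** A 3-plane $L\subset E$ corresponds to an orthogonal splitting $T=D_1\oplus D_2$ into Cayley 4-planes. The eigenspaces of $\mathrm{vol}_{D_1}$ on $S^+$ are $\hat L=\mathbb R\sigma\oplus L$ and $L^\perp\subset E$. The forms in $\Lambda^2D_1\oplus\Lambda^2D_2$ preserve these two spaces, and the forms in $D_1\wedge D_2$ interchange them. The map $\omega\mapsto\omega\cdot\sigma$ kills $\Lambda^2_-D_i$ and maps $\Lambda^2_+D_i$ isomorphically onto $L$. For a unit $k\in L$, the Kähler form of (F3) is $\omega_1+\omega_2$, where $\omega_i\in\Lambda^2_+D_i$ and $\omega_i\cdot\sigma$ is a fixed non-zero multiple of $k$.

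For a splitting as in (F4) we write $\nabla=\nabla'+\Gamma$, where $\nabla'$ preserves each $D_i$ and $\Gamma_X\in D_1\wedge D_2$. Since $\sigma\in\hat L$ is parallel, $\nabla'\sigma=0$ and $\Gamma_X\in\mathfrak g$.

Finally, let $N\subset T$ and (for $n=8$) $K\subset E$ be the common kernels of all the $R_{X,Y}$. Put $\hat K=\mathbb R\sigma\oplus K$. If a section $s$ of an associated bundle is annihilated by all the $R_{X,Y}$, the second Bianchi identity gives

$$R_{X,Y}\nabla_Zs+R_{Y,Z}\nabla_Xs+R_{Z,X}\nabla_Ys=0.\tag{7}$$

## 5. Three-forms and self-dual four-forms

**Proposition 2.** *Let $\mathcal V=\Lambda^3$ (for $n=7,8$) or $\mathcal V=\Lambda^4_+$ (for $n=8$). Every conformal Killing form in $\mathcal V$ satisfies $qu=0$.*

*Proof.* For any algebraic curvature tensor $R$ and any $p$-form $u$, define
$$\Pi(X\wedge Y)=m\,(Y\lrcorner\rho^+_X-X\lrcorner\rho^+_Y)+p\,(Y\wedge\rho^-_X-X\wedge\rho^-_Y)+(X\wedge Y)_*\,qu .$$
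For a conformal Killing form, (3), (5) and (6) give $\Pi(X\wedge Y)=pm\,R_{X,Y}u$. So in that case $\Pi$ vanishes on $\mathfrak m$.

Let $\mathcal R$ be the space of algebraic curvature tensors with values in $\mathfrak g$. On $\mathcal R\times\mathcal V\times\mathcal V$ consider the $G$-invariant trilinear form
$$I(R,u,u')=\sum_\omega\langle\Pi(\omega),\omega_*u'\rangle,$$
where $\omega$ runs over an orthogonal basis of $\mathfrak m$ with $|\omega|^2=n-4$. We show that such invariant forms are unique up to scale, and that $I\neq0$. It then follows that $\langle qu,u'\rangle$ is a multiple of $I$, which proves the proposition.

Fix a coassociative or Cayley 4-plane $D$. Then $\Lambda^2_-D\subset\mathfrak g$ is the $\mathfrak{su}(2)$ of a highest root $\vartheta$. Its centralizer $\mathfrak z$ in $\mathfrak g$ is $\mathfrak{su}(2)$ or $\mathfrak{su}(2)^2$, and acts on $D^\perp$ as the full $\mathfrak{so}(D^\perp)$.

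*Uniqueness.* The module $\mathcal R_{\mathbb C}$ is irreducible with highest weight $2\vartheta$; its dimension is 77 or 168 [B, Sa]. We bound its multiplicity in $\mathcal V_{\mathbb C}\otimes\mathcal V_{\mathbb C}$.

The coroot of $\vartheta$ has eigenvalues $1,1,-1,-1$ on $D_{\mathbb C}$, and it vanishes on $D^\perp$. Its largest eigenvalue on $\mathcal V_{\mathbb C}$ is therefore 2. The corresponding eigenspace is $e_\vartheta\wedge U$, where $e_\vartheta$ is the root vector and $U=D^\perp_{\mathbb C}$ or $U=\Lambda^2_-D^\perp_{\mathbb C}$ respectively.

A highest weight vector of weight $2\vartheta$ has eigenvalue 4, so it lies in $(e_\vartheta\wedge U)^{\otimes2}$. It is $\mathfrak z$-invariant, because the roots of $\mathfrak z$ are orthogonal to $\vartheta$. Since $U$ is $\mathfrak z$-irreducible, the multiplicity is at most one.

*Non-vanishing.* Take a unit form $\alpha\in\Lambda^2_-D$. Let $R$ equal $-2$ on $\alpha$, $+1$ on the orthogonal complement of $\alpha$ in $\Lambda^2_-D$, and $0$ on $(\Lambda^2_-D)^\perp$. It is trace-free on $\Lambda^2_-D$, so it lies in $\mathcal R$.

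Let $u=\alpha\wedge\beta$ with a unit form $\beta\in\Lambda^{p-2}D^\perp$. Write $X'$ for the projection of $X$ to $D$. Then $R_{X,Y}u=(X'\wedge Y')_*u$, and so
$$\rho^+_X=2X'\wedge u,\qquad\rho^-_X=2X'\lrcorner u,\qquad qu=-4u .$$
Therefore $\Pi(\omega)=(2n-4)\,\omega_*u$ on $\Lambda^2D$, and $\Pi(\omega)=-4\,\omega_*u$ on $\Lambda^2D^\perp$. For $X\in D$ and $Y\in D^\perp$,
$$\Pi(X\wedge Y)=(2p-4)\,Y\wedge(X\lrcorner u)-(2m-4)\,X\wedge(Y\lrcorner u).$$

Choose a standard $G$-frame adapted to $D$, and let $t_1,\dots,t_{n-4}$ be its vectors in $D^\perp$. In the standard basis of $\mathfrak m$, each monomial $e_i\wedge e_j$ occurs exactly once, with coefficient $\pm1$. Three of the basis elements lie in $\Lambda^2_+D\oplus\Lambda^2D^\perp$; for $n=8$ they lie in $\Lambda^2_+D\oplus\Lambda^2_+D^\perp$. The other four have the form $\sum_sX_s\wedge t_s$ with unit vectors $X_s\in D$.

For $p=3$, take $\beta=t_1$. The first three basis elements together contribute $-4(n-5)$ to $I(R,u,u)$. For each of the other four,
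$$\omega_*u=-X_1\wedge\alpha+\sum_{s>1}t_s\wedge(X_s\lrcorner u),\qquad \Pi(\omega)=-2(n-5)X_1\wedge\alpha+2\sum_{s>1}t_s\wedge(X_s\lrcorner u).$$
The terms of $\omega_*u$ are mutually orthogonal, each of squared norm $\frac12$. So each of these four elements contributes $2(n-5)$, and $I(R,u,u)=4(n-5)\ne0$.

For $p=4$, take $\beta\in\Lambda^2_-D^\perp$, so that $u$ is self-dual. The first three basis elements annihilate $u$. For the other four, $\Pi(\omega)=4\omega_*u$. Hence $I(R,u,u)=4\sum|\omega_*u|^2$. This is positive because $\mathfrak m$ generates $\mathfrak{so}(8)$. ∎

## 6. Two-forms

Let $u$ be a conformal Killing 2-form on a Ricci-flat manifold. The expression $\rho^-_X(Y)=-\sum R(X,e_i,Y,ue_i)$ is skew in $X$ and $Y$. Hence
$$\rho^-_X=-\tfrac12X\lrcorner\, qu,\qquad qu=\sum R_{e_i,ue_i}.$$
By (6), $b$ is a Killing field, as observed by Tachibana [Ta]. Thus $\nabla_X(\nabla b)=R_{X,b}$.

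Equation (5) now gives $(R_{X,Y}u)(X,Y)=0$. This says that all sectional curvatures of the algebraic curvature tensor $u_*R$ vanish. So

$$u_*R=0.\tag{8}$$

In particular, $u$ commutes with $qu$, and $u$ preserves the common kernel of the $R_{X,Y}$ on vectors and on spinors.

**Proposition 3.** *Let $M^8$ have holonomy $\mathrm{Spin}(7)$, or let $M^8=M^7\times\mathbb R$ where $M^7$ has holonomy $G_2$. If $u$ is a conformal Killing 2-form with $u\cdot\sigma\not\equiv0$, then $qu=0$.*

*Proof.* In both cases $E$ has no proper non-zero parallel subbundle over any open set. Suppose that $u\cdot\sigma$ and $qu$ vanish nowhere. By (8), $u\cdot\sigma\in K$, so $K\ne0$.

**Step 1: a Killing field.** The section $db\cdot\sigma$ of $E$ is parallel, because $\nabla_X(\nabla b)\in\mathfrak g$. So it vanishes. Ricci-flatness gives $\sum e_i\cdot R_{X,e_i}(u\cdot\sigma)=0$, that is, $\rho^+_X\cdot\sigma=\rho^-_X\cdot\sigma$.

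Define $\zeta$ by $\zeta\cdot\sigma=(a+b)\cdot\sigma$. By (6) and $\nabla_Xb=\frac12X\lrcorner db$, we have $\nabla_X(a+b)=\frac12\rho_X^+-\frac12X\cdot db$. Hence
$$F:=\nabla\zeta=-\tfrac14\,qu .$$
So $\zeta$ is a Killing field. Both $F$ and $\nabla_XF=R_{X,\zeta}$ lie in the image of $R$, and so they annihilate $K$.

It follows that $L=\ker(F|_E)$ contains $k$ and $\nabla_Xk$ for every section $k$ of $K$. Since $K$ is not parallel, $K\subsetneq L$. Since $F$ is a non-zero element of $\mathfrak{so}(E)$, $\dim L$ is 3 or 5.

**Step 2: $\dim L\ne5$.** Suppose $\dim L=5$. Then $F^2=-\phi^2\,\mathrm{id}$ for a positive function $\phi$, by (F2). The form $F$ is closed and coclosed, and $*F=\pm F\wedge F\wedge F/(6\phi^2)$. Hence $\phi$ is constant.

The function $f=\frac12|\zeta|^2$ satisfies $\Box f=8\phi^2$ and $|\nabla f|^2=2\phi^2f$. Bochner's formula gives $|\nabla^2f|^2=8\phi^4$. By the equality case of Cauchy–Schwarz, $\nabla^2f=\phi^2g$. Then $\nabla f\in N$, and so $F\nabla f=0$. This is impossible, because $F$ is invertible.

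**Step 3: the Cayley splitting.** Now $\dim L=3$, and (F4) applies. Since $u$ commutes with $F$, it preserves $\hat L$. So $u=u_1+u_2$ with $u_i\in\Lambda^2D_i$. The form $F$ also preserves each $D_i$. Moreover $\Gamma_X\hat K=0$, because derivatives of sections of $\hat K$ lie in $\hat L$.

Choose a unit section $k$ of $K$ such that the component $\theta$ of $\nabla k$ in $L\cap K^\perp$ is non-zero. Suppose $\theta=\alpha\otimes l$ had rank one. Then (7) would give $\alpha\wedge\langle R_{\cdot,\cdot}\,l,l'\rangle=0$ for all $l'\in E$. These 2-forms would be decomposable elements of $\mathfrak g$, hence zero. This would force $l\in K$, which is false.

So $\theta$ has rank two, $K=\mathbb Rk$, and $\theta=\nabla k$. Let $J$ be the complex structure defined by $k$. It preserves each $D_i$ and commutes with $u$ and with $\Gamma_X$.

The $L^\perp$-component of $R_{X,Y}k=0$ reads $\Gamma_X\theta_Y=\Gamma_Y\theta_X$. If $\theta_X=0$, then $\Gamma_X$ annihilates all of $\hat L$. Therefore

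$$\theta_X=0\ \Longrightarrow\ \Gamma_X=0.\tag{9}$$

**Step 4: the equation decouples.** The $D_1\wedge D_2$-component of $\nabla_Xu$ is $[\Gamma_X,u]$. For $Z\in D_1$ define $A_Z\in\mathrm{End}\,D_2$ by
$$\langle A_ZX,Y\rangle=\langle[\Gamma_X,u]Y,Z\rangle=a(X,Y,Z)+\langle X,Y\rangle\langle b,Z\rangle .$$
The last expression shows that $A_Z\in\mathbb R\oplus\Lambda^2D_2$. The middle one shows that $A_{JZ}=JA_Z$.

Multiplication by $J$ maps $\Lambda^2_-D_2$ to trace-free symmetric endomorphisms. Hence $A_Z$ lies in the division algebra $\mathbb R\oplus\Lambda^2_+D_2\cong\mathbb H$. By (9), $A_Z$ vanishes on $D_2\cap\ker\theta\neq0$. So $A_Z=0$.

The same holds with $D_1$ and $D_2$ exchanged. Thus $b=0$ and $a=a_1+a_2$ with $a_i\in\Lambda^3D_i$. For all $X$,

$$[\Gamma_X,u]=0,\qquad\nabla'_Xu_i=X\lrcorner\, a_i.\tag{10}$$

**Step 5: the contradiction.** Since $\zeta\not\equiv0$, we may assume $a_1\neq0$. Since $u_i$ commutes with $J$, its self-dual part is $f_i\omega_i$ for some function $f_i$. By (10),
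$$df_i(X)\,\omega_i+f_i\nabla'_X\omega_i=(X\lrcorner a_i)^+ .$$
If $a_i\ne0$, the right side maps $D_i$ onto $\Lambda^2_+D_i$ and vanishes on the other summand. Then $f_i\ne0$, and $\nabla'\omega_i$ vanishes on the other summand. By (F4), so does $\theta$.

Hence $\theta|_{D_2}=0$. Since $\theta\neq0$, we also get $a_2=0$. It follows that $\zeta\in D_1$ and $a=\pm\zeta\lrcorner\mathrm{vol}_{D_1}$.

By (9), $\Gamma_X=0$ for $X\in D_2$. Since $L$ is not parallel, $\Gamma_X\ne0$ for some $X\in D_1$. For this $X$, the vector $\Gamma_X\zeta$ is the $D_2$-component of $FX$, which is zero. So $\Gamma_X(D_2)$ is a non-zero subspace of $D_1$ that is orthogonal to $\zeta$ and invariant under $J$ and $u$. It must be the plane $P=D_1\cap\{\zeta,J\zeta\}^\perp$.

Write $u|_P=\lambda J$. By (10), $i\lambda$ is an eigenvalue of $u_2$, and $u_2$ is $\nabla'$-parallel. So $\lambda$ is constant. But for a unit section $e$ of $P$,
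$$d\lambda=(\nabla u)(e,Je)=a(\,\cdot\,,e,Je)\ne0.$$
This is a contradiction. ∎

**Proposition 4.** *Let $M$ have holonomy $G$, and let $u$ be a non-parallel conformal Killing 2-form. Then $qu=0$, or $u$ is of type (ii).*

*Proof.* Suppose first that $u\cdot\sigma\not\equiv0$. For $n=8$, Proposition 3 applies directly.

For $n=7$, write $u\cdot\sigma=V\cdot\sigma$. By (8), $V\in N$ and $uN\subset N$. The distribution $N$ is autoparallel by (7). Therefore
$$|V|^2b-\langle b,V\rangle V=(\nabla_Vu)V\in N,$$
and so $b\in N$. Then $\nabla b$ is a parallel 2-form, hence zero. So $b$ is a parallel vector field, hence zero. Thus $u$ is a Killing form, and so is its pull-back to $M\times\mathbb R$. Proposition 3 gives $qu=0$.

Now suppose that $u$ is a section of $\mathfrak g$. Recall that
$$\mathrm{pr}_{\mathfrak g}(X\wedge\eta)=\kappa\,X\wedge\eta+X\lrcorner\,\eta\lrcorner\Psi,\tag{11}$$
where $\kappa$ is $\frac23$ or $\frac34$, and $\Psi$ is a non-zero multiple of $*\varphi$ or $\Phi$ respectively.

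Put $\eta=b/\kappa$ and $a'=a-\eta\lrcorner\Psi$. Then $X\lrcorner a'=\nabla_Xu-\mathrm{pr}_{\mathfrak g}(X\wedge\eta)$ lies in $\mathfrak g$ for all $X$. Hence $3a'\cdot\sigma=\sum e_i\cdot(\iota_ia')\cdot\sigma=0$. It follows that
$$a'\cdot X\cdot\sigma=-X\cdot a'\cdot\sigma-2(X\lrcorner a')\cdot\sigma=0.$$
By (F1) and (F2), $a'=0$. So $\nabla_Xu=\mathrm{pr}_{\mathfrak g}(X\wedge\eta)$, with $\eta\ne0$ because $u$ is not parallel. By (11), both $a$ and $b$ are non-zero. ∎

## 7. Anti-self-dual four-forms

**Proposition 5.** *In holonomy $\mathrm{Spin}(7)$, every conformal Killing form $u\in\Lambda^4_-$ satisfies $qu=0$.*

*Proof.* Define a trace-free symmetric tensor $h$ by $u\cdot Y\cdot\sigma=hY\cdot\sigma$. This is a parallel identification. Under it $qu$ corresponds to $-2\mathring Rh$, where $(\mathring Rh)(Y,Y)=\sum R(he_i,Y,Y,e_i)$. We extend all tensors complex-multilinearly.

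**Step 1: two consequences of the equation.** Let $\psi=Y\cdot\sigma$, and suppose $X\cdot\psi=0$. For any homogeneous form $\nu$, both $X\wedge\nu$ and $X\lrcorner\nu$ are combinations of $X\cdot\nu$ and $\nu\cdot X$. So $\langle(X\wedge\nu)\cdot\psi,\psi\rangle=\langle(X\lrcorner\nu)\cdot\psi,\psi\rangle=0$. Thus (1) gives

$$(\nabla_Xh)(Y,Y)=0\quad\text{whenever }X\cdot Y\cdot\sigma=0.\tag{12}$$

Let $Y\ne0$ be null. Then $\psi$ is a pure spinor, and its annihilator $A\subset T_{\mathbb C}$ has dimension 4. In the same way, (5) gives $(R(\omega)h)(Y,Y)=0$ for all $\omega\in\Lambda^2A$.

The space $\Lambda^2A$ acts on $S^-_{\mathbb C}$ as $\psi\wedge\psi^\perp$; both are the nilradical of the stabilizer of $\mathbb C\psi$. The equivariant map $\Lambda^2T\cong\mathfrak{so}(S^-)\cong\Lambda^2T$ is the identity on $\mathfrak g$ and preserves $\mathfrak m$. So it does not change $R(\omega)$. Hence $(R_{Y,Z}h)(Y,Y)=0$ for all $Z\perp Y$.

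In other words, the cubic vector field $W(Y)=R_{hY,Y}Y$ is proportional to $Y$ on the null cone. In the integral domain $\mathbb C[Y]/(\langle Y,Y\rangle)$, two coordinates form a regular sequence. So $W$ is a quadratic polynomial times $Y$, modulo $\langle Y,Y\rangle$. Since also $\langle W,Y\rangle=0$, there is a real trace-free endomorphism $B$ with

$$R_{hY,Y}Y=\langle Y,Y\rangle BY-\langle BY,Y\rangle Y.\tag{13}$$

Taking the divergence in $Y$ gives $\mathring Rh=-8B$. We suppose that $B\neq0$ and derive a contradiction.

**Step 2: the form of the curvature.** Let $V_\alpha$ be the eigenspaces of $h$, with eigenvalues $h_\alpha$. By (13), every real eigenvector of $h$ is an eigenvector of $B$. So $B$ acts on $V_\alpha$ by a scalar $B_\alpha$.

Let $x\in V_\alpha$ and $z\in V_\beta$ with $\alpha\neq\beta$. Put $Y=x+tz$ in (13) and compare the terms linear in $t$. This gives

$$R(z,x,x,z)=r_{\alpha\beta}\langle x,x\rangle\langle z,z\rangle,\qquad r_{\alpha\beta}=\frac{B_\alpha-B_\beta}{h_\alpha-h_\beta}.\tag{14}$$

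Since $B$ is not scalar, for each $\alpha$ there is a $\beta$ with $r_{\alpha\beta}\ne0$.

Next let $x,y,z,w$ be eigenvectors whose eigenvalues $h_x,h_y,h_z,h_w$ cannot be grouped into two equal pairs. Put $S(x,y;z,w)=R(z,x,y,w)+R(z,y,x,w)$, and
$$S_1=S(x,y;z,w),\qquad S_2=S(x,z;y,w),\qquad S_3=S(y,z;x,w).$$
Then $S_1+S_2+S_3=0$. Polarizing (13), and then exchanging $z$ and $w$, gives
$$h_zS_1+h_yS_2+h_xS_3=0,\qquad h_wS_1+h_xS_2+h_yS_3=0.$$
Adding these gives $(h_z+h_w-h_x-h_y)S_1=0$. The analogous equations hold for $S_2$ and $S_3$. If two of the three coefficients vanished, the eigenvalues would pair up. So at least two of the $S_i$ vanish, and hence all do. Therefore $R(x,y,z,w)=0$.

It follows that $R$ is invariant under each reflection $s_\alpha$, equal to $-1$ on $V_\alpha$ and $+1$ on $V_\alpha^\perp$. So $N$ is the sum of the spaces $N\cap V_\alpha$, and (14) gives $N=0$.

Likewise, the common kernel of the $R_{X,Y}$ on spinors is invariant under Clifford multiplication by $\mathrm{vol}_{V_\alpha}$. Since $N=0$, this kernel is $\hat K\subset S^+$. In particular each $V_\alpha$ has even dimension.

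**Step 3: the case $K=0$.** Here $\mathrm{vol}_{V_\alpha}\cdot\sigma=\pm\sigma$. Volume elements of 2-planes and 6-planes square to $-1$. So there are exactly two eigenspaces, they form a Cayley splitting, and $u=\lambda(\mathrm{vol}_{V_1}-\mathrm{vol}_{V_2})$ with $\lambda\ne0$.

Decompose forms by their bidegree in $V_1$ and $V_2$. The form $\nabla_Xu$ has no $(2,2)$-part. For $X\in V_2$ this says $X\lrcorner a^{2,3}+X\wedge b^{2,1}=0$. Contracting over $V_2$ gives $b^{2,1}=0$.

Write $a^{4,1}=\mathrm{vol}_{V_1}\wedge w$. For $X\in V_1$, the $(3,1)$-part of (1) is now
$$\lambda\,(\Gamma_X)_*\mathrm{vol}_{V_1}=(X\lrcorner\mathrm{vol}_{V_1})\wedge w.$$
So $\lambda\Gamma_X=\pm X\wedge w$ is a decomposable element of $\mathfrak g$, hence zero. By symmetry $\Gamma_X=0$ for $X\in V_2$ as well. The splitting is then parallel, a contradiction.

**Step 4: if $K\neq0$, then $\dim K=1$ and $h$ is Hermitian.** Let $J$ be defined by any unit vector of $K$. Then $R$ takes values in the corresponding $\mathfrak{su}(4)$.

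Restrict (13) to $Y\in T^{1,0}$ and take the divergence within $T^{1,0}$. The right side gives $-6\langle BY,Y\rangle$. The differential of the left side is
$$Z\mapsto R_{hZ,Y}Y+R_{hY,Z}Y+R_{hY,Y}Z.$$
The first two maps have image in $T^{1,0}$, so their traces on $T^{1,0}$ equal their full traces. The third map is trace-free on $T^{1,0}$. So the left side gives $(\mathring Rh)(Y,Y)=-8\langle BY,Y\rangle$. Hence $\langle BY,Y\rangle=0$ on $T^{1,0}$, that is, $[B,J]=0$.

Suppose $\dim K\ge2$. Then $R$ is a hyperkähler curvature tensor, and $B$ commutes with the three complex structures $J_1,J_2,J_3$. The Kähler identity
$$R(y,x,x,y)+R(J_1y,x,x,J_1y)=R(x,J_1x,J_1y,y)$$
has a right side that changes sign under $y\mapsto J_2y$. So $R(\cdot,x,x,\cdot)$ is trace-free on each quaternionic line. Therefore $\mathring RB=0$, and $8|B|^2=-\langle h,\mathring RB\rangle=0$, a contradiction.

So $\dim K=1$. By Step 2 and (F3), each $s_\alpha$ commutes or anticommutes with $J$. If it anticommuted, then $JV_\alpha=V_\alpha^\perp$, and $B$ would be scalar. Hence every $V_\alpha$ is $J$-invariant.

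**Step 5: $J$ is parallel.** Let $\omega$ be the Kähler form. For $X\in T_{\mathbb C}$, let $\tau_X$ be the restriction of $\nabla_X\omega$ to $T^{1,0}$. From now on $X,Y,Z$ denote vectors in $T^{1,0}$.

Differentiate the identity $h(Y,Y)=0$. This shows that $(\nabla h)(Y,Y)$ is a fixed non-zero multiple of $\tau(Y,hY)$. Now (12) applies to the pair $(Y,Y)$. It also applies to $(\bar X,Y)$ when $\langle\bar X,Y\rangle=0$, because then $\bar X\wedge Y\in\mathfrak{su}(4)_{\mathbb C}$.

The second case gives $\tau_{\bar X}(Y,hY)=\langle\bar X,Y\rangle\,\ell(Y)$ for a linear form $\ell$. Taking $Y$ to be an eigenvector shows that $\ell=0$. We have obtained

$$\tau_Y(Y,hY)=0,\qquad \tau_{\bar X}\in\bigoplus_\alpha\Lambda^{2,0}V_\alpha.\tag{15}$$

Let $Z\in V_\alpha^{1,0}$ and $X\in V_\beta^{1,0}$ with $\alpha\ne\beta$. By reflection invariance, $R_{Z,\bar X}$ lies in $(V_\alpha\wedge V_\beta)_{\mathbb C}$. Polarizing (14) and using the Kähler symmetries gives
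$$R_{Z,\bar X}Y=2r_{\alpha\beta}\langle\bar X,Y\rangle Z.$$
So $R_{Z,\bar X}$ acts on a $(2,0)$-form $t$ by $t\mapsto-2r_{\alpha\beta}\,\bar X\wedge(Z\lrcorner t)$. In addition, (7) applied to $s=\omega$ gives

$$R_{Z,\bar X}\,\tau_{\bar Y}=R_{Z,\bar Y}\,\tau_{\bar X}.\tag{16}$$

Suppose that $Z\lrcorner\tau_{\bar Y}\ne0$ for some $Z\in V_\alpha^{1,0}$ and $Y\in V_\gamma^{1,0}$. Take any $\beta$ with $r_{\alpha\beta}\neq0$ and any non-zero $X\in V^{1,0}_\beta$. By (15), the left side of (16) is a non-zero product of $\bar X$ with a 1-form on $V_\alpha$.

If $\gamma=\alpha$, then $R_{Z,\bar Y}$ preserves all the eigenspaces, and the right side has no such mixed term. So $\gamma\ne\alpha$, and the right side is a product of $\bar Y$ with a 1-form on $V_\alpha$. Hence $X$ is proportional to $Y$.

As $\beta$ and $X$ were arbitrary, $V_\gamma$ is a complex line and $B$ is scalar on $V_\gamma^\perp$. At most one $\gamma$ has this property. We conclude that one of the following holds:

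- $\tau_{\bar Y}=0$ for all $Y$; or
- there is a unitary frame $f_1,\dots,f_4$ of $T^{1,0}$, with $V^{1,0}_\gamma=\mathbb Cf_1$, such that $\tau_{\bar f_j}=0$ for $j>1$ and $f_1\lrcorner\tau_{\bar f_1}=0$.

The derivative $\nabla\omega$ takes values in $\mathfrak m\cap\omega^\perp$. This is the real form of $\Lambda^{2,0}$ defined by the complex volume form. So, after adjusting the phase of the frame,
$$\tau_Y(f_i,f_j)=\overline{\tau_{\bar Y}(f_k,f_l)}\qquad\text{for every even permutation }(i,j,k,l).$$

In the first case this gives $\tau=0$. In the second it gives $\tau_Y=f^1(Y)\,f^1\wedge\nu$, where $f^1$ is the first dual frame element and $\nu$ is a $(1,0)$-form with $\nu(f_1)=0$. The first equation of (15) then reads
$$f^1(Y)^2\,\nu\big((h-h_\gamma)Y\big)=0.$$
So $\nu=0$, and again $\tau=0$.

Thus $\omega$ is parallel, which is impossible in holonomy $\mathrm{Spin}(7)$. ∎

*Proof of Theorem C.* For $n=8$, the self-dual and anti-self-dual parts of a conformal Killing 4-form are conformal Killing. So Propositions 2, 4 and 5 show that $qu=0$ unless (ii) holds.

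When $qu=0$, apply Theorem B. The parallel forms of degree strictly between $0$ and $n$ are spanned by $\varphi$ and $*\varphi$, or by $\Phi$. Hence (2) yields exactly the table in (i).

Conversely, the forms in (i) are of the form (2), and the forms in (ii) satisfy (1) by (11). ∎

The Corollary follows, because a complete non-flat manifold has no Euler field.

## 8. Proof of Theorem D

Both metrics are complete and have full holonomy [BGGG, CGLP]. By Theorem C, it suffices to find a non-parallel conformal Killing 2-form on each.

Both metrics have cohomogeneity one, with a singular orbit of codimension 4 or 8. It suffices to work on the union of the principal orbits. Indeed, conformal Killing forms correspond to parallel sections of a smooth connection [S1], and parallel sections extend across submanifolds of codimension at least two.

### A criterion

Let $\mathcal K/\mathcal H$ be the principal orbit, let $Q$ be a bi-invariant metric on $\mathcal K$, and put $\mathfrak p=\mathfrak h^\perp$. In both examples there is a $Q$-unit vector $Z\in\mathfrak p$ fixed by $\mathcal H$. The complexified complement of $Z$ in $\mathfrak p$ is a sum of $\mathcal H$-invariant subspaces, on each of which $\mathrm{ad}_Z=i\mu$ for a real constant $\mu$.

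The metric is $dt^2+g_t$, where $|Z|=C(t)$ and $g_t=h(t)^2Q$ on each of these subspaces together with its conjugate. Put $e_0=\partial_t$ and $e_Z=Z/C$. Define an invariant skew endomorphism $u$ by
$$ue_0=\lambda_0(t)\,e_Z,\qquad ue_Z=-\lambda_0(t)\,e_0,\qquad u=i\lambda(t)\ \text{ on each subspace}.$$
The conjugate of a subspace with data $(\mu,h,\lambda)$ has data $(-\mu,h,-\lambda)$.

Let $x,y,z$ lie in such subspaces. Put $\kappa=\dot h_x/h_x$ and $s=\mu_xC/(2h_x^2)$. The Koszul formula gives
$$\nabla_xe_0=\kappa x,\qquad\nabla_xe_Z=-isx,\qquad\nabla_{e_Z}u=0,\qquad\nabla_{e_0}u=\dot u,$$
and
$$(\nabla_xu)(y,z)=\tfrac i2(\lambda_y+\lambda_z)(h_y^2+h_z^2-h_x^2)\,Q([x,y],z).$$
In particular, $(\nabla_xu)e_0=-i(s\lambda_0+\kappa\lambda_x)x$ and $(\nabla_xu)e_Z=-(\kappa\lambda_0+s\lambda_x)x$.

Take $b=\dot\lambda_0e_Z$. Then $(\nabla_Xu-X\wedge b)(Y,W)$ is totally skew, so that $u$ is conformal Killing, provided the following two conditions hold.

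**(I)** On each subspace,
$$\frac{d}{dt}(\lambda_0\pm\lambda)=\Big(\frac{\dot h}{h}\pm\frac{\mu C}{2h^2}\Big)(\lambda_0\pm\lambda).$$

**(II)** Whenever $Q([x,y],z)\ne0$, the quantity $(\lambda_y+\lambda_z)(h_y^2+h_z^2-h_x^2)$ is invariant under cyclic permutations of $x,y,z$.

### The G₂ metric

Here $\mathcal K=SU(2)^2$ and $\mathcal H$ is trivial. Take a $Q$-orthonormal basis $U_i,W_i$ with
$$[U_i,U_j]=[W_i,W_j]=\tfrac12\epsilon_{ijk}U_k,\qquad [U_i,W_j]=\tfrac12\epsilon_{ijk}W_k.$$
Put $Z=U_3$, $U_\pm=U_1\mp iU_2$ and $W_\pm=W_1\mp iW_2$. The metric of [BGGG] is given for $r>\frac92$ by
$$\frac{dr}{dt}=C,\qquad C^2=\frac{4r^2-81}{4r^2-9},$$
and by the column $h^2$ below. We take $\lambda_0=4r$ and the listed values of $\lambda$.

| | $\mu$ | $h^2$ | $\lambda$ | $\lambda_0+\lambda$ | $\lambda_0-\lambda$ |
|---|---|---|---|---|---|
| $W_3$ | $0$ | $r^2/9$ | $0$ | $4r$ | $4r$ |
| $W_+$ | $1/2$ | $(2r-3)(2r+9)/48$ | $2r-9$ | $3(2r-3)$ | $2r+9$ |
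| $U_+$ | $1/2$ | $(2r+3)(2r-9)/48$ | $-2r-9$ | $2r-9$ | $3(2r+3)$ |

Condition (I) reads $\partial_r\log(\lambda_0\pm\lambda)=\partial_r\log h\pm\mu/(2h^2)$. It follows from the table by partial fractions.

Up to conjugation, the only triple in (II) is $(W_3,W_+,U_-)$. All three expressions equal $r(4r^2-81)/18$.

### The Spin(7) metric

Here $\mathcal K/\mathcal H=Sp(2)/Sp(1)$, with $Sp(1)$ in the lower right corner. Take $Q(x,y)=-\mathrm{Re}\,\mathrm{tr}(xy)$ and $Z=\mathrm{diag}(i,0)$. The complement of $Z$ in $\mathfrak p$ is $V\oplus H$, where $V$ is spanned by $\mathrm{diag}(j,0)$ and $\mathrm{diag}(k,0)$, and $H$ consists of the off-diagonal matrices. Let $V_\pm$ and $H_\pm$ be the eigenspaces of $\mathrm{ad}_Z$ in their complexifications.

The metric $\mathbb A_8$ of [CGLP], with scale parameter 1, is given for $r>1$ by
$$\frac{dr}{dt}=\frac C2,\qquad C^2=\frac{4(r+3)(r-1)}{(r+1)^2},$$
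and by the column $h^2$ below. We take $\lambda_0=3r+1$.

| | $\mu$ | $h^2$ | $\lambda$ | $\lambda_0+\lambda$ | $\lambda_0-\lambda$ |
|---|---|---|---|---|---|
| $V_+$ | $2$ | $(r+3)(r-1)$ | $r-5$ | $4(r-1)$ | $2(r+3)$ |
| $H_+$ | $1$ | $r^2-1$ | $-r-3$ | $2(r-1)$ | $4(r+1)$ |

Condition (I) reads $\partial_r\log(\lambda_0\pm\lambda)=\partial_r\log h\pm\mu/h^2$, and again follows from the table.

Up to conjugation, the only triples in (II) are of type $(V_-,H_+,H_+)$. All three expressions equal $-2(r+3)(r-1)^2$.

In both examples $\dot\lambda_0\neq0$, so $u$ is not parallel. ∎
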